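\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bz}{\mathsf{b}}
\newcommand{\st}[1]{{\frown}_{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Surgery formulas for the LMO invariant]{A global surgery formula for the degree two part of the LMO invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a surgery formula for the degree two part of the LMO invariant, valid for every rational surgery presentation of every closed oriented $3$-manifold. It involves only the linking matrix and the Jones polynomials and Conway potential functions of the sublinks. We prove that these data do not determine the LMO invariant in any degree $d\ge3$. The formula comes from an expansion of the LMO invariant, in all degrees, in products of principal minors of the linking matrix.
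\end{abstract}
\maketitle

\section{Introduction}

The invariant of T.~Le, J.~Murakami and T.~Ohtsuki \cite{LMO} assigns to a closed oriented $3$-manifold $M$ a combination $Z_d(M)$ of trivalent diagrams in each degree $d$. It is built from the Kontsevich integral of a surgery presentation, and is usually hard to evaluate. Degree one is an exception. There $Z_1(M)=\frac12(-1)^{b_1(M)}\lambda(M)\,\theta$, where $\lambda$ is the Casson--Walker--Lescop invariant \cite{LMMO,BH}, and C.~Lescop's global formulas \cite{Les1} compute $\lambda$ from Alexander polynomials of sublinks.

A.~Casejuane and J.-B.~Meilhan \cite{CM} derived such a formula for integral surgery directly from the Kontsevich integral. It is a sum over sublinks, in which a principal minor of the linking matrix multiplies an invariant built from Conway polynomials. They single out the next degree as an open problem.

Formulas in degree two are known for special presentations. Lin and Wang \cite{LW} computed the second Ohtsuki invariant for $\pm1$-framed algebraically split links, using Jones polynomials of $2$-parallels. Surgery on knots was treated by Lescop \cite{Les2} and Ito \cite{Ito}, and splicing by Massuyeau and Moussard \cite{MM}. For $b_1(M)>0$, the LMO invariant is known in terms of classical invariants of $M$; see \cite{BH,GH,Li1}. For general presentations of rational homology spheres, Bar-Natan and Lawrence \cite{BL} give a formula in terms of the full Kontsevich integral, and Rozansky \cite{Ro} describes the perturbative $\mathfrak{sl}_2$ invariants through the Jones polynomials in all colors.

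Our first result settles degree two for all presentations, and uses no cables. Let $L=K_1\cup\dots\cup K_n$ be an oriented link in $S^3$ with surgery coefficients $f_i=p_i/q_i$, in lowest terms with $q_i>0$. Its linking matrix $\LL$ has diagonal $(f_i)$, has $\sigma_\pm$ positive and negative eigenvalues, and has signature $\sigma$. Write $s(p,q)$ for the Dedekind sum, and put
\[
\varepsilon=(-1)^{\sigma_-+b_1(S^3_L)}q_1\cdots q_n,\qquad c=\frac{\sigma}{16}+\frac14\sum_i s(p_i,q_i).
\]

\begin{thm}\label{thm1}
For every $L$ we have $Z_1(S^3_L)=\varepsilon\ell_1\theta$ and $Z_2(S^3_L)=\varepsilon^2\big(\frac12\ell_1^2\theta^2+\ell_2\theta_2\big)$, with $\ell_1=c\det\LL-\frac{(-1)^n}{2}r(L)$ and
\begin{align*}
\ell_2={}&\frac78\,r(L)^2+(-1)^n\,\frac54\tr\big(Q(L)\adj\LL\big)+\frac{(\det\LL)^2}{1152}\sum_i\frac1{q_i^2}\\
&+\det\LL\sum_{\emptyset\ne I\subset\{1,\dots,n\}}(-1)^{|I|}\det\LL_{\check I}\;\tau(L_I).
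\end{align*}
Here
\begin{itemize}
\item $\theta_2$ is the connected degree two diagram fixed in Section \ref{sec:univ};
\item $\adj\LL$ is the adjugate matrix, $L_I$ is the sublink indexed by $I$, and $\LL_{\check I}$ is the linking matrix of the complementary sublink;
\item the number $r(L)$ and the symmetric matrix $Q(L)$ are read off from $\LL$ and the Conway potential functions of the sublinks (Definition \ref{def:rho});
\item $\tau$ is an explicit expression in $\LL$, the invariant $r$, and the Jones polynomials of the sublinks (Definition \ref{def:tau}).
\end{itemize}
\end{thm}

The expression for $Z_1$ is a form of Lescop's formula. We deduce Theorem \ref{thm1} from an extension of the formula of \cite{CM} to all degrees and to rational coefficients. In Section \ref{sec:series} we extract from the Kontsevich integral a series of trivalent diagrams $\mu_a(L)$ for each $a\in\mathbb N^n$. It depends only on the sublink indexed by the support of $a$. We identify a subset of $\{1,\dots,n\}$ with its indicator vector.

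\begin{thm}\label{thm2}
For every $L$ and every $d\ge1$,
\[
Z_d(S^3_L)=\varepsilon^d\sum_{I_1,\dots,I_d\subset\{1,\dots,n\}}\Big(\prod_{k=1}^d(-1)^{|I_k|}\det\LL_{\check I_k}\Big)\big(E_L\,\mu_{I_1+\dots+I_d}(L)\big)_d,
\]
where $E_L$ is the explicit series \eqref{eq:E} and $(\cdot)_d$ is the degree $d$ part.

For $d\ge2$, the $\mathfrak{sl}_2$ weight of every term is determined by $\LL$, the potential functions of the sublinks of $L$, and the Jones polynomials of the sublinks of its $(d-1)$-parallel. For $d=3$ these data determine $Z_3(S^3_L)$ itself.
\end{thm}

In degree three this gives a recursive procedure rather than a closed formula. For $d\ge4$ we identify only the $\mathfrak{sl}_2$ weights in classical terms.

One would like a formula as in Theorem \ref{thm1}, without cables, in every degree. Our last result shows that none exists. Say that $L$ and $L'$ have \emph{the same sublinks} if their linking matrices are equal and, for each $I$, the links $L_I$ and $L'_I$ are isotopic once ordering and surgery coefficients are forgotten. Corresponding sublinks then have the same Jones, HOMFLYPT and Kauffman polynomials.

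\begin{thm}\label{thm3}
\begin{enumerate}
\item For every $d\ge3$, there are $2$-component presentations of integral homology spheres that have the same sublinks, the same potential functions on all sublinks, and different $Z_d$.
\item There are $2$-component presentations of integral homology spheres that have the same sublinks and different $Z_2$.
\item The linking matrix and the potential functions of the sublinks do not determine $Z_2$.
\end{enumerate}
\end{thm}

Thus the data of Theorem \ref{thm1} determine $Z_d$ exactly when $d\le2$, and in degree two neither polynomial can be dropped.

Our method is to interpolate between the empty presentation and $L$, with one formal variable for each component. It builds on formal Gaussian integration \cite{BGRT}, and on the idea of integrating one component at a time, used by Rozansky in \cite{Ro}. The interpolating series is a rational function. In degree two, its double pole is given by the potential function, and the rest is fixed by the Jones polynomial.

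Section 2 defines the invariants involved. Section 3 introduces the series and relates it to the two polynomials. Section 4 computes the invariants $\mu_a$, and Section 5 proves the three theorems.

\section{Preliminaries}

\subsection{Conventions and notation}
Sublinks keep their surgery coefficients. We write $l_{jk}$ for the entries of $\LL$, and $X_I$ for the principal submatrix of a matrix $X$ indexed by $I$. The empty determinant is $1$. We put $x^I=\prod_{j\in I}x_j$ and $T^I=\prod_{j\in I}t_j$, where $T=\diag(t_1,\dots,t_n)$ is a matrix of formal variables. Set
\[
D=\det(1-T\LL),\qquad U=(1-T\LL)^{-1}T,\qquad Y=\LL(1-T\LL)^{-1}.
\]
The matrices $U$ and $Y$ are symmetric. The sign $\equiv$ means congruence modulo $(t_1^2,\dots,t_n^2)$. A polynomial is \emph{multi-affine} if it has degree at most one in each $t_j$. Finally, $S(z)=\sinh(z/2)/(z/2)$.

\subsection{The potential function and the invariants $r$ and $Q$}
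Let $\nabla_L(x_1,\dots,x_n)$ be the Conway potential function \cite{Har}, evaluated at the variables $e^{x_j/2}$. It is normalized so that $2\sinh(z/2)\nabla_L(z,\dots,z)$ is the Conway polynomial at $2\sinh(z/2)$. The positive Hopf link has $\nabla=1$. We have $\nabla_L(-x)=(-1)^n\nabla_L(x)$. For $n\ge2$, $\nabla_L$ is a power series and satisfies the Torres formula
\[
\nabla_L|_{x_k=0}=2\sinh\big((\LL x)_k/2\big)\,\nabla_{L\setminus K_k}.
\]
Put
\[
a_L(x)=\nabla_L(x)\prod_{j=1}^n\frac1{S\big((\LL x)_j\big)\,S(x_j/q_j)},
\]
and let $a_L^+$ be the sum of its terms of degree at least $n$. The Torres formula becomes $a^+_L|_{x_k=0}=(\LL x)_k\,a^+_{L\setminus K_k}$.

\begin{definition}\label{def:rho}
Define even power series $\rho_I=\rho(L_I)$ in the variables $(x_j)_{j\in I}$ by requiring, for every link,
\begin{equation}\label{eq:rho}
a_L^+(x)=\sum_{I\ne\emptyset}\rho_I(x)\;x^I\prod_{k\notin I}(\LL x)_k .
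\end{equation}
Then $r(L)$ and the symmetric matrix $Q(L)$ are given by
\[
\rho(L)=r(L)+\sum_{j,k}Q(L)_{jk}\,x_jx_k+O(x^4).
\]
\end{definition}

This is a recursive definition. For $n=1$ it reads $\rho=a^+/x$. For $n\ge2$, subtract from $a_L^+$ the terms with $|I|<n$. By the Torres formula and induction, the difference vanishes at each $x_k=0$, so it is divisible by $x_1\cdots x_n$. We set $\rho_\emptyset=0$ and
\[
R(T)=\sum_{I\ne\emptyset}r(L_I)T^I,\qquad m(T)=-\frac{R(T)}{2D}.
\]

\subsection{The Jones polynomial and the invariant $\tau$}
Normalize the Jones polynomial $\cJ$ by $\cJ(\emptyset)=1$, $\cJ(\text{unknot})=2\cosh(h/2)$ and
\[
e^h\cJ(L_+)-e^{-h}\cJ(L_-)=2\sinh(h/2)\,\cJ(L_0).
\]
Put
\[
\hat\cJ(L_I)=\cJ(L_I)\,\exp\Big(\frac{3h}4\sum_{j,k\in I}l_{jk}\Big)\prod_{j\in I}\cosh\frac{h}{2q_j}.
\]
Let $\kappa_I$ be the coefficient of $h^{|I|+2}T^I$ in $\log\sum_J\hat\cJ(L_J)T^J$, and let $\kappa=\sum_I\kappa_IT^I$. With $\partial_j=\partial/\partial t_j$, set
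\[
\Xi=5\sum_jt_jY_{jj}\,\partial_jm+\frac7{192}\sum_jt_jY_{jj}^3+\frac5{192}\sum_{j\ne k}t_jt_k\big(5Y_{jk}^2Y_{jj}Y_{kk}+Y_{jk}^4\big),
\]
where the last sum is over ordered pairs.

\begin{definition}\label{def:tau}
$\tau(L_I)$ is the coefficient of $T^I$ in $\frac1{48}(\kappa-\Xi)-\frac72m^2$.
\end{definition}

Setting $t_j=0$ for $j\notin I$ shows that this number depends only on $L_I$.

\subsection{Universal invariants}\label{sec:univ}
We follow the conventions of \cite{BL}; see \cite{Oh} for background. The algebra $\cA(\emptyset)$ of trivalent diagrams is graded by half the number of vertices. Its connected part has dimension one in each of the degrees $1$, $2$ and $3$.

For diagrams with colored legs, $\langle A,B\rangle$ is the sum of all color-preserving gluings of the legs of $A$ to those of $B$. The operator $\partial_A$ glues all legs of $A$ to some legs of $B$, and $\chi$ is the symmetrization map. We write $\st{jk}$ for the strut with ends $j,k$, and $\omega_k$ for the wheel with $k$ legs.

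Joining the two legs of $\omega_2$ gives $\theta$, and we put $\theta_2=\frac12\langle\omega_2,\omega_2\rangle$. Summing over all pairings of the legs gives
\begin{equation}\label{eq:close}
\omega_2^2\longmapsto\theta^2+2\theta_2,\qquad \omega_4\longmapsto\tfrac52\theta_2 .
\end{equation}

Let $\Omega_q=\exp\sum_{k\ge1}b_{2k}q^{-2k}\omega_{2k}$, where $\sum b_{2k}z^{2k}=\frac12\log S(z)$, and let $\Omega=\Omega_1$. Put $\nu_q=\chi(\partial_\Omega\Omega_q)/\langle\Omega,\Omega_q\rangle$. The element $\nu_1=\nu$ is the Kontsevich integral of the unknot \cite{BLT}.

Take the Kontsevich integral $Z(L^0)$ of the $0$-framed link. On the $j$th circle, insert $\nu_{q_j}$ and the exponential of $f_j/2$ times an isolated chord. Then apply $\chi^{-1}$. The result is defined modulo link relations, and has a group-like representative \cite{BGRT}
\[
F_L=\exp\Big(\tfrac12\sum_{j,k}l_{jk}\st{jk}+C\Big),
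\]
which we fix. Here $C$ is a series of connected diagrams, each with at least one leg and one trivalent vertex. Discarding the diagrams with a leg colored $k$ gives a representative for $L\setminus K_k$.

If $\det\LL\neq0$, set $\int F_L=\langle\exp(-\frac12\sum(\LL^{-1})_{jk}\st{jk}),\exp C\rangle$. The rational surgery formula \cite[Thm.~1]{BL}, with the normalizing factors computed there, reads
\begin{equation}\label{eq:BL}
1+\sum_{d\ge1}\frac{Z_d(S^3_L)}{|H_1(S^3_L)|^d}=E_L\int F_L,
\end{equation}
where
\begin{equation}\label{eq:E}
E_L=e^{c\theta}\prod_j\langle\Omega,\Omega_{q_j}\rangle=e^{c\theta}\Big(1+\sum_j\frac{\theta_2}{1152\,q_j^2}+\text{degree}>2\Big).
\end{equation}

For an integral presentation with any $\LL$, $Z_d$ is by definition the degree $d$ part of $\iota_d\check Z(L)$ times a normalizing factor with constant term $(-1)^{d\sigma_+}$ \cite{LMO}. When $\det\LL\ne0$, we have \cite[Part III]{BGRT}
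\begin{equation}\label{eq:A3}
\iota_d\check Z(L)=\big((-1)^n\det\LL\big)^d\int F_L\qquad\text{in degree}\le d.
\end{equation}

\section{Coefficients of the Kontsevich integral}

\subsection{A generating series}\label{sec:series}
\begin{definition}
Set
\[
\cM(T)=\sum_{a\in\mathbb N^n}\mu_a(L)\,t_1^{a_1}\cdots t_n^{a_n}=\Big\langle\exp\Big(\tfrac12\sum_jt_j\st{jj}\Big),F_L\Big\rangle,
\]
where a circle without vertices has the value $0$. Let $\cM_d$ be the degree $d$ part.
\end{definition}

Pairing up all legs of one color annihilates the link relations of that color, so $\cM$ is an invariant of $L$. Setting $t_k=0$ deletes $K_k$. The series is the exponential of its connected terms, and we write
\[
\log\cM=m_1\theta+m_2\theta_2+\cdots.
\]

Open chains of struts sum to $T+T\LL T+\dots=U$. Hence
\begin{equation}\label{eq:U}
\cM(T)=\Big\langle\exp\Big(\tfrac12\sum_{j,k}U_{jk}\st{jk}\Big),\exp C\Big\rangle .
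\end{equation}
If circles are given a value $N$ instead of $0$, closed chains contribute the extra factor $\exp\big(\frac N2\sum_k\tr(T\LL)^k/k\big)=D^{-N/2}$.

\subsection{Factorization along one component}\label{sec:fact}
Fix an index $i$, and let a prime denote the value at $t_i=0$. Define a vector $v$ and series $\varphi$, $u$ by
\[
v_i=1,\qquad v_j=t_j(\LL v)_j\quad(j\ne i),\qquad\varphi=(\LL v)_i,\qquad u=\frac{t_i}{1-t_i\varphi}.
\]
Neither $v$ nor $\varphi$ involves $t_i$. Since $T$ is a rank one perturbation of $T'$,
\begin{equation}\label{eq:rank1}
D=D'(1-t_i\varphi),\qquad U=U'+u\,vv^{\mathsf t}.
\end{equation}

Perform the gluings defining $\cM$ for the colors $j\ne i$ only. The result is
\begin{equation}\label{eq:partial}
\cM'\cdot\exp\big(\tfrac12\varphi\,\st{ii}+C_i\big).
\end{equation}
Here $C_i$ does not involve $t_i$. It is a series of connected diagrams with at least one leg and one trivalent vertex, all legs being colored $i$. Gluing the last color gives
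\begin{equation}\label{eq:fact}
\cM=\cM'\cdot\big\langle\exp(\tfrac12u\,\st{ii}),\exp C_i\big\rangle .
\end{equation}

\begin{lemma}\label{lem:poly}
We have $\cM_d=\sum_{k=0}^d\gamma_ku^k$, where the $\gamma_k$ do not involve $t_i$, and $\gamma_d$ depends only on the wheels in $C_i$. Consequently $D^d\cM_d$ is a polynomial of degree at most $d$ in each variable.
\end{lemma}

\begin{proof}
By antisymmetry, a diagram vanishes if two legs of the same color meet the same vertex. So a nonzero diagram in $C_i$ has at most as many legs as trivalent vertices, with equality only for wheels. A term in $u^k$ in \eqref{eq:fact} uses $2k$ legs, and the first claim follows.

By \eqref{eq:rank1}, the power series $D^d\cM_d$ then has degree at most $d$ in $t_i$. This holds for every $i$.
\end{proof}

\subsection{The potential function and the Kontsevich integral}
We use the weight system of $\mathfrak{gl}(1|1)$. This superalgebra has a basis $N,E,\psi^\pm$, with $E$ central, $[N,\psi^\pm]=\pm\psi^\pm$ and $[\psi^+,\psi^-]=E$. Write an element as $X=xN+yE+(\text{odd part})$. Choose odd coordinates $\xi,\eta$ so that the invariant form is $\frac12(X,X)=xy+\xi\eta$. Let $\bz$ be the operator extracting the coefficient of $\xi\eta$.

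Evaluate the legs colored $j$ on an element $X_j$. The structure tensor is nonzero only on $(N,\psi^+,\psi^-)$, and $N$ is dual to the central element $E$. So in a diagram of nonzero weight, each trivalent vertex carries a leg evaluated on $N$. The connected diagrams that contribute are therefore struts, wheels, and trees consisting of an odd path with such legs attached. Hence $F_L$ has weight
\begin{equation}\label{eq:gl11}
\exp\Big(x^{\mathsf t}\LL y+\sum_{j,k}\xi_jA_{jk}(x)\eta_k-2w(x)\Big),
\end{equation}
where $A(x)$ is a matrix of power series with $A(0)=\LL$. The series $w$ is obtained from the even wheels in $C$ by replacing each leg colored $j$ by $x_j$.

\begin{lemma}\label{lem:det}
For each $i$,
\[
x_i\,a_L(x)=e^{-2w(x)}\det\big(\diag(\LL x)-\diag(x)A(x)\big)_{\check i}\,,
\]
where the $i$th row and column are deleted.
\end{lemma}

\begin{proof}
Let $V_{x,y}$ be the $(1|1)$-dimensional module on which $E=x$ and $N=y\pm\frac12$, the vector of weight $y+\frac12$ being even. Let $P$ be a polynomial on $\mathfrak{gl}(1|1)$, and $\hat P$ its symmetrization in the enveloping algebra. We need two facts, in which the right-hand sides are taken at $\xi=\eta=0$.
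\begin{itemize}
\item The supertrace of $\hat P$ on $V_{x,y}$ is $S(\partial_y)(\partial_y-x\bz)P$. Indeed, both functionals are invariant and they agree on polynomials in $x,y$. This determines them, since every $\xi\eta\,\partial_yg(x,y)$ is congruent to $-xg$ modulo the adjoint action.
\item If $P$ is invariant, $\hat P$ acts by the scalar $S(\partial_y)P$. This follows from the Duflo isomorphism \cite{BLT}: invariants are functions of $x$ and $xy+\xi\eta$, and $\partial_\Omega$ acts as $S(\partial_y)^{-1}$.
\end{itemize}
Color $K_j$ by $V_{x_j,y_j}$ and cut $K_i$ open. On \eqref{eq:gl11}, $\partial_{y_j}$ acts as multiplication by $(\LL x)_j$. So $F_L$ acts on $V_{x_i,y_i}$ by the scalar
\begin{equation}\label{eq:scalar}
e^{x^{\mathsf t}\LL y}\prod_jS\big((\LL x)_j\big)\;e^{-2w(x)}\det\big(\diag(\LL x)-\diag(x)A(x)\big)_{\check i}\,.
\end{equation}

On the other hand, for $y=0$ the cut-open integral $Z(L^0)$ acts by $x_i\nabla_L(x)$. This is a theorem of Vaintrob and Lieberum \cite{Li2}; we recall an argument in order to fix the normalization. If all $x_j$ equal $h$, a chord acts as $h$ times the graded flip, which gives the Conway skein relation. As $\nu$ acts by $S(h)^{-1}$, the claim holds on the diagonal.

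Next replace a closed component $K_j$ by $k$ zero-framed parallels colored $V_{h,0}$. This amounts to setting $x_j=kh$ and multiplying by
\[
\Big(2\sinh\tfrac12\sum_{j'\ne j}l_{jj'}x_{j'}\Big)^{k-1}.
\]
For $\nabla$, this is the cabling formula \cite{Ci}. For the weight, decompose $V_{h,0}^{\otimes k}$ and use the dependence on $y$ in \eqref{eq:scalar}. So the claim holds whenever $x_i=h$ and the other $x_j$ are positive integer multiples of $h$. Hence it holds identically.

Finally, on $V_{x,0}$ an isolated chord acts by $0$ and $\nu_q$ acts by $S(x/q)^{-1}$. Thus \eqref{eq:scalar} at $y=0$ equals $x_i\nabla_L\prod_jS(x_j/q_j)^{-1}$.
\end{proof}

We can now compute the wheels in $C_i$. Let $w_i(z)$ be obtained from them by replacing $\omega_{2k}$ by $z^{2k}$.

\begin{proposition}\label{prop:wheels}
With the notation of Section \ref{sec:fact},
\[
e^{-2w_i(z)}=1+\frac{z^2}{D'}\sum_{J\not\ni i}T^J\big(\rho_{J\cup i}(zv)+\varphi\,\rho_J(zv)\big).
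\]
\end{proposition}

\begin{proof}
The weight of \eqref{eq:partial} at $X_i=zN$ is $e^{-2w_i(z)}$. Since $\mathfrak{gl}(1|1)$ has superdimension $0$, we can also compute it from \eqref{eq:gl11}: apply $\exp\sum_{j\ne i}t_j(\partial_{x_j}\partial_{y_j}-\bz_j)$, then set $X_i=zN$ and the other $X_j$ to $0$.

The operators $\bz_j$ produce $\det(1-T'A(x))$. By Wick's formula, the remaining operators send $e^{x^{\mathsf t}\LL y}g(x)$ to $g(zv)/D'$, for any series $g$. Therefore
\begin{equation}\label{eq:eval}
D'e^{-2w_i(z)}=\sum_{J\not\ni i}T^Jg_J(zv),\qquad g_J=(-1)^{|J|}e^{-2w}\det A_J .
\end{equation}

For any family of series $g=(g_J)_{J\not\ni i}$ and any $I\not\ni i$, set
\[
\Sigma_I(g)=\sum_{J\subset I}g_J\,x^J\prod_{k\in I\setminus J}(\LL x)_k,\qquad\text{restricted to }x_k=0\text{ for }k\notin I\cup i .
\]
For the family in \eqref{eq:eval}, Lemma \ref{lem:det} gives $\Sigma_I(g)=x_i\,a_{L_{I\cup i}}$. Consider also the family
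\[
\tilde g_J=(-1)^{|J|}\det\LL_J+x_i^2\rho_{J\cup i}+x_i(\LL x)_i\,\rho_J .
\]
Its first summand accounts for the part of $x_ia_{L_{I\cup i}}$ of degree $|I|$. By \eqref{eq:rho} and parity, the other two account for the rest. So $\Sigma_I(\tilde g)=\Sigma_I(g)$ for all $I$. Moreover $\sum T^J\tilde g_J(zv)$ is $D'$ times the right-hand side of the proposition. It remains to show that $\sum T^Jg_J(zv)=0$ for every family $g$ whose sums $\Sigma_I(g)$ all vanish.

Given $J$ and $k\notin J\cup i$, write $g_J=g_J|_{x_k=0}+x_kg^*$. Replace $g_J$ by $g_J|_{x_k=0}$, and add $(\LL x)_kg^*$ to $g_{J\cup k}$. This changes no $\Sigma_I$. It does not change $\sum T^Jg_J(zv)$ either, because $v_k=t_k(\LL v)_k$. Applying such moves in order of increasing $|J|$, we may assume that each $g_J$ depends only on the variables indexed by $J\cup i$. The equations $\Sigma_I(g)=0$ then give $g_I=0$, by induction on $|I|$.
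\end{proof}

\subsection{The Jones polynomial and the Kontsevich integral}\label{sec:jones}
Let $W$ be the $\mathfrak{sl}_2$ weight system for the trace form, multiplied by $h^k$ in degree $k$. Then $W(\theta)=12h$, $W(\theta_2)=48h^2$, and a circle has weight $3$.

With every component colored by $\mathbb C^2$, $Z(L^0)$ evaluates to $\cJ(L)\exp(\frac{3h}4\sum_{j\ne k}l_{jk})$; see \cite{Oh}. On the irreducible module of dimension $\lambda$, an isolated chord acts by $h(\lambda^2-1)/2$. By the Duflo isomorphism, $\nu_q$ acts by $S(\lambda h/q)/S(h/q)$, which is $\cosh(h/2q)$ for $\lambda=2$. So $\hat\cJ(L_I)$ is the value of $F_L$ with color $\mathbb C^2$ on $I$ and the trivial color elsewhere.

View $W(F_L)$ as a formal function on $\mathfrak{sl}_2^n$, and let $\Delta_j$ be half the Laplacian in the $j$th variable. The character of $\mathbb C^2$ is $X\mapsto2\cosh\sqrt{(X,X)/2}$. Therefore
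\begin{equation}\label{eq:char}
\hat\cJ(L_I)=\Big(\prod_{j\in I}2\cosh\sqrt{\Delta_j}\Big)W(F_L)\Big|_0 .
\end{equation}
Gluing a strut lowers the degree by one, so Section \ref{sec:series} gives
\begin{equation}\label{eq:G}
\cG:=\exp\Big(\sum_j\frac{t_j\Delta_j}h\Big)W(F_L)\Big|_0=D^{-3/2}\exp\big(12hm_1+48h^2m_2+\cdots\big).
\end{equation}

\begin{proposition}\label{prop:jones}
We have $48\,m_2\equiv\kappa-\Xi$, where $\Xi$ is computed with $m_1$ in place of $m$.
\end{proposition}

\begin{proof}
We have $2\cosh\sqrt\Delta=2+\Delta+\Delta^2/12+\Delta^3/360+\cdots$. By \eqref{eq:char}, \eqref{eq:G} and Taylor's formula,
\[
\sum_Ih^{-|I|}\hat\cJ(L_I)T^I\equiv\prod_j\Big(1+\frac{2t_j}h\Big)\cdot\sum_JT^J\prod_{j\in J}\Big(\frac{h\,\partial_j^2}{12}+\frac{h^2\partial_j^3}{360}+\cdots\Big)\cG .
\]
Take logarithms and extract the coefficient of $h^2$. The left side gives $\kappa$, and the first factor on the right gives nothing. With $G=D^{-3/2}$, we find
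\begin{align*}
\kappa\equiv{}&48m_2+\sum_jt_j\Big(\partial_j^2m_1+2\frac{\partial_jG}G\,\partial_jm_1\Big)+\frac1{360}\sum_jt_j\frac{\partial_j^3G}G\\
&+\frac1{288}\sum_{j\ne k}t_jt_k\Big(\frac{\partial_j^2\partial_k^2G}G-\frac{\partial_j^2G\;\partial_k^2G}{G^2}\Big).
\end{align*}
Adding $\alpha$ to $t_j$ and $\beta$ to $t_k$ multiplies $D$ by $(1-\alpha Y_{jj})(1-\beta Y_{kk})-\alpha\beta Y_{jk}^2$. Hence $\partial_jG/G=\frac32Y_{jj}$ and $\partial_j^3G/G=\frac{105}8Y_{jj}^3$, and the last bracket equals $\frac{75}2Y_{jk}^2Y_{jj}Y_{kk}+\frac{15}2Y_{jk}^4$. By Lemma \ref{lem:poly}, $Dm_1$ is multi-affine, so $\partial_j^2m_1=2Y_{jj}\partial_jm_1$. Substituting gives the result.
\end{proof}

\section{The invariants $\mu_a$}

\subsection{Degrees one and two}
For a symmetric $n\times n$ matrix $X$, put
\[
R_2[X]=\sum_{I\ne\emptyset}T^I\tr\big(Q(L_I)X_I\big).
\]

\begin{proposition}\label{prop:low}
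We have $m_1=m$ and
\[
D^2m_2=\tfrac78R^2-\tfrac54R_2[DU]+D\,B,
\]
where $B$ is the multi-affine polynomial such that $B\equiv D\sum_{I\ne\emptyset}\tau(L_I)T^I$.
\end{proposition}

\begin{proof}
Fix $i$, and write $e^{-2w_i}=1+\alpha z^2+\beta z^4+\cdots$. Then
\[
C_i=-\frac\alpha2\,\omega_2+\Big(\frac{\alpha^2}4-\frac\beta2\Big)\omega_4+\cdots.
\]
Diagrams in $C_i$ with a single trivalent vertex vanish. So the only other terms that contribute to \eqref{eq:fact} in degree at most $2$ have four trivalent vertices and two legs. Using \eqref{eq:close}, we get
\begin{equation}\label{eq:steps}
m_1=m_1'-\frac\alpha2u,\qquad m_2=m_2'+\gamma u+\Big(\frac78\alpha^2-\frac54\beta\Big)u^2,
\end{equation}
for some $\gamma$ independent of $t_i$.

If $P=P'+t_iP''$ is affine in $t_i$, then by \eqref{eq:rank1}
\[
\frac PD=\frac{P'}{D'}+u\,\frac{P''+\varphi P'}{D'} .
\]
By Proposition \ref{prop:wheels}, the coefficient of $u$ here is $\alpha$ when $P=R$, and $\beta$ when $P=R_2[vv^{\mathsf t}]$.

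It follows from \eqref{eq:steps} that $m_1+R/2D$ does not depend on $t_i$. This holds for every $i$, and the series vanishes at $T=0$. Hence $m_1=m$.

Next, $R_2[U]=R_2[U']+uR_2[vv^{\mathsf t}]$. So $(R/D)^2$ and $R_2[U]/D$ are quadratic in $u$, with leading coefficients $\alpha^2$ and $\beta$. By \eqref{eq:steps}, the series
\[
m_2-\tfrac78(R/D)^2+\tfrac54R_2[U]/D
\]
is affine in $u$. Its product $B$ with $D$ is therefore affine in $t_i$. As $i$ is arbitrary, $B$ is multi-affine.

Finally, $U_{jk}$ is divisible by $t_j$, and $Q(L_I)$ only involves indices in $I$. Hence $R_2[U]\equiv0$, and $B\equiv D(m_2-\frac72m^2)$. Proposition \ref{prop:jones} and Definition \ref{def:tau} conclude the proof.
\end{proof}

\subsection{Higher degrees}
\begin{proposition}\label{prop:high}
Let $d\ge2$. Then $W(\cM_k)$, for $k\le d$, is determined by $\LL$, the potential functions of the sublinks of $L$, and the Jones polynomials of the sublinks of the zero-framed $(d-1)$-parallel of $L$. For $d=3$, these data determine $\cM_k$ for $k\le3$.
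\end{proposition}

\begin{proof}
These Jones polynomials give the values of $Z(L^0)$ on all irreducible modules of dimension at most $d$. By Section \ref{sec:jones}, they give those of $F_L$ as well. So we know
\[
\prod_j\big(2\cosh\sqrt{\Delta_j}-2\big)^{a_j}\,W(F_L)\Big|_0\qquad\text{whenever all }a_j\le d-1 .
\]
Write $\cG=\sum h^k\cG_k$, so that $h^k\cG_k=D^{-3/2}W(\cM_k)$. The coefficient of $h^{|a|+k}$ above is $\prod a_j!$ times the coefficient of $\prod t_j^{a_j}$ in $\cG_k$, plus a combination of coefficients of the $\cG_l$ with $l<k$.

We argue by induction on $k$, assuming the series $\cG_l$ known for $l<k$. We then know the coefficients of $W(\cM_k)$ with all exponents at most $d-1$. If $k<d$, these determine the polynomial $D^kW(\cM_k)$ of Lemma \ref{lem:poly}, hence all of $W(\cM_k)$.

If $k=d$, we also need the coefficients with some $a_i=d$. By Lemma \ref{lem:poly}, the coefficient of $t_i^d$ in $(1-t_i\varphi)^{d-1}\cM_d$ is $\gamma_d$, which is given by Proposition \ref{prop:wheels}. This expresses each such coefficient through coefficients with smaller exponents. Induction on $|a|$ gives all coefficients with exponents at most $d$, and Lemma \ref{lem:poly} applies again.

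For the last claim, $\log\cM$ consists of connected diagrams, and $W$ is injective on the connected part of $\cA(\emptyset)$ in degrees $1$, $2$ and $3$.
\end{proof}

\section{Surgery formulas}

\subsection{The formula in all degrees}
\begin{proof}[Proof of Theorem \ref{thm2}]
Let $P_L$ be the coefficient of $(t_1\cdots t_n)^d$ in $D^d\sum_{k\le d}\cM_k$. We have
\[
D=\sum_I(-1)^{n-|I|}\det\LL_{\check I}\prod_{j\notin I}t_j,
\]
and $n+\sigma_+$ has the parity of $\sigma_-+b_1$. So the formula to be proved is
\begin{equation}\label{eq:goal}
Z_d(S^3_L)=(-1)^{d\sigma_+}(q_1\cdots q_n)^d\,(E_LP_L)_d .
\end{equation}
By Lemma \ref{lem:poly}, $P_L$ is the top coefficient of a polynomial. Its degree $k$ part is $((-1)^n\det\LL)^{d-k}$ times the top coefficient of $D^k\cM_k$. In particular, if $\det\LL=0$, then $P_L$ is concentrated in degree $d$. Note also that, for fixed $q_j$, $P_L$ is a polynomial in the $f_j$.

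Suppose first that $\det\LL\ne0$. Set all $t_j=t$ and let $t\to\infty$. Then $U\to-\LL^{-1}$, and \eqref{eq:U} gives
\begin{equation}\label{eq:top}
P_L=\big((-1)^n\det\LL\big)^d\int F_L\qquad\text{in degree}\le d .
\end{equation}
Since $|H_1|=q_1\cdots q_n|\det\LL|$, \eqref{eq:goal} follows from \eqref{eq:BL}.

Suppose next that $\det\LL=0$ and that the coefficients are integers. By \eqref{eq:A3} and \eqref{eq:top}, $\iota_d\check Z$ and $P$ agree in degree at most $d$ for all nondegenerate integral framings of the link. Both are polynomials in the framings, so they agree for $L$. Only the constant term of the normalizing factor then matters, and \eqref{eq:goal} follows.

Finally, suppose that $\det\LL=0$ with rational coefficients. Attach chains of unknots to the components to get an integral presentation $L^*$ of the same manifold. Add an integer $g$ to the coefficient of each $K_j$, in both $L$ and $L^*$. The linking matrix of $L$ is the Schur complement of the block of the chains in that of $L^*$. Hence $\sigma_+(L^*)-\sigma_+(L)$ does not depend on $g$.

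For large $g$, \eqref{eq:goal} holds for both presentations, and $E_L$, $E_{L^*}$ and the signs are constant. Equating the two expressions gives a polynomial identity in $g$. At $g=0$, both $P_L$ and $P_{L^*}$ are concentrated in degree $d$, so the identity becomes
\[
P_{L^*}=(-1)^{d(\sigma_+(L^*)-\sigma_+(L))}(q_1\cdots q_n)^dP_L .
\]
Thus \eqref{eq:goal} for $L^*$ implies \eqref{eq:goal} for $L$.

The remaining assertions of the theorem are Proposition \ref{prop:high}.
\end{proof}

\subsection{The formula in degree two}
\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{eq:E}, the parts of $E_L\cM$ of degrees $1$ and $2$ are
\[
(c+m_1)\theta\qquad\text{and}\qquad\tfrac12(c+m_1)^2\theta^2+\Big(m_2+\sum_j\frac1{1152\,q_j^2}\Big)\theta_2 .
\]
By \eqref{eq:goal}, we must multiply these by $D$ and $D^2$ respectively and take top coefficients. We use Proposition \ref{prop:low}.

The polynomials $D$ and $R$ are multi-affine, with top coefficients $(-1)^n\det\LL$ and $r(L)$. So $D(c+m_1)$ has top coefficient $(-1)^n\ell_1$. This gives $Z_1$ and the coefficient of $\theta^2$.

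The matrix $DU=\adj(1-T\LL)\,T$ is multi-affine by \eqref{eq:rank1}, with top coefficient $(-1)^{n-1}\adj\LL$. So the coefficient of $(t_1\cdots t_n)^2$ in $R_2[DU]$ is $(-1)^{n-1}\tr(Q(L)\adj\LL)$. The top coefficient of $B$ is $\sum_{I\neq\emptyset}(-1)^{n-|I|}\det\LL_{\check I}\,\tau(L_I)$. Adding up the contributions gives $\ell_2$.
\end{proof}

\begin{ex}\label{ex:knot}
Let $K$ be a knot with coefficient $f=p/q\ne0$. Let $c_2,c_4$ be its Conway coefficients, and $j_3$ the coefficient of $h^3$ in $\cJ(K)/\cJ(\text{unknot})$. Then
\[
r(K)=c_2-\frac{1+f^2+q^{-2}}{24},\qquad\tau(K)=\frac{j_3-fc_2}{24}+\frac{f(1+q^{-2})}{576},
\]
and Theorem \ref{thm1} gives
\[
\frac{\ell_2}{f^2}=\frac{7c_2^2-c_2-10c_4}{8f^2}-\frac{j_3}{24f}+\Big(\frac{c_2}{48}-\frac1{1152}\Big)\Big(1-\frac1{p^2}\Big).
\]
Compare \cite{Ito}. For $f=1$, the right-handed trefoil has $j_3=6$ and $\ell_2=\frac12$. The left-handed trefoil has $j_3=-6$ and $\ell_2=1$.
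\end{ex}

\begin{ex}
For the positive Hopf link with coefficients $(2,2)$, we find $r=\frac23$, $\tr(Q\adj\LL)=-\frac{11}{240}$, $\tau(K_j)=\frac1{144}$ and $\tau(L)=-\frac{13}{144}$. So $\ell_2=-\frac1{144}$, as for $\pm3$-surgery on the unknot.

For the Borromean rings with coefficients $(1,1,1)$, we find $r=\frac58$ and $\tr(Q\adj\LL)=-\frac{63}{640}$. On sublinks with one, two and three components, $\tau$ equals $\frac1{288}$, $-\frac7{256}$ and $-\frac18$. So $\ell_2=\frac12$, which matches the value found for the Poincar\'e sphere in Example \ref{ex:knot}.
\end{ex}

\subsection{Sharpness}
We use graph claspers \cite{Hab,GGP}, and the following known fact \cite{Ga,AL}. Let $G$ be a connected graph clasper in $S^3$ with $2d$ nodes. Then $Z_d(S^3_G)$ is, up to sign, the sum of the trivalent diagrams obtained by pairing up the leaves of $G$, each weighted by the product of the linking numbers of the paired leaves.

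\begin{proof}[Proof of Theorem \ref{thm3}]
Part (3) follows from the two trefoils in Example \ref{ex:knot}.

Let $\Gamma$ be a connected diagram with $2d$ trivalent vertices, $2a$ legs colored $1$ and two legs colored $2$, where $a\ge2$. Let $\bar\Gamma$ be the sum over all pairings of legs of the same color. Take a clasper $G$ of shape $\Gamma$ for the $2$-component unlink $O$, whose leaves are meridians of the components given by the colors. Surgery along $G$ turns $O$ into a link $L$ with linking number $0$. Deleting either component of $O$ makes a leaf trivial, so both components of $L$ are unknotted.

Let $L'$ be $L$ with its components exchanged, and give both links the coefficients $(1,\frac12)$. They have the same sublinks. They present the integral homology spheres obtained from $L$ with coefficients $(1,\frac12)$ and $(\frac12,1)$.

Surgery on $O$ with coefficients $(1/k_1,1/k_2)$ gives $S^3$. In this sphere, two meridians of the $j$th component have linking number $-k_j$, and meridians of different components have linking number $0$. Therefore
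\[
Z_d(S^3_L)=\pm2\,\bar\Gamma,\qquad Z_d(S^3_{L'})=\pm2^a\,\bar\Gamma .
\]
These differ as soon as $\bar\Gamma\ne0$.

For (2), let $\Gamma$ be a path with both ends colored $2$ and four legs colored $1$ attached to it. Then $d=a=2$, and $\bar\Gamma=\pm\frac52\theta_2$ by \eqref{eq:close}.

For (1), let $\Gamma$ be a wheel with $2d$ legs, of which two adjacent ones are colored $2$. Then $a=d-1\ge2$. In $\mathfrak{sl}_2$, joining those two legs inserts the Casimir value $4$, and $\tr\mathrm{ad}_X^{2a}=2^{a+1}(X,X)^a$. So $W(\bar\Gamma)=\pm2^{d+2}(2d-1)!!\,h^d\ne0$.

It remains to check that $\nabla_L=\nabla_{L'}$ in this case. Cut each edge of the loop of $G$ by inserting a Hopf pair of small leaves. This gives Y-graphs, each having two small leaves. Surgery on a Y-graph is surgery on a $2$-component link, with one component homotopic to a chosen leaf and the other to a commutator of the remaining leaves \cite{Hab,GGP}. Choosing a small leaf each time, we obtain $L$ from $O$ by surgery on curves that are null-homotopic in $S^3\setminus O$.

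Hence $\pi_1(S^3\setminus L)$ maps onto the free group $\pi_1(S^3\setminus O)$, sending meridians to a basis. So $L$ is a boundary link, and $\nabla_L=\nabla_{L'}=0$.
\end{proof}

\end{document}
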